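\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\textup{WFuk}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Tor}{\textup{Tor}}
\newcommand{\Vol}{\textup{Vol}}
\newcommand{\vol}{\textup{vol}}
\newcommand{\dt}{\otimes^{\mathbf L}}
\newcommand{\ep}{\epsilon}
\newcommand{\sa}{\mathsf a}
\newcommand{\ssb}{\mathsf b}

\title{Wrapped Fukaya Categories and the Rigidity of Aspherical 3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

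\begin{document}
\maketitle

\begin{abstract}
We prove that a closed orientable irreducible 3-manifold which contains an incompressible torus is determined up to diffeomorphism by the wrapped Fukaya category of its cotangent bundle. The category is considered only up to Morita equivalence, with no distinguished object. This covers all closed orientable irreducible 3-manifolds which are not geometric. For a closed hyperbolic 3-manifold, we prove that the category determines the volume. We deduce that it determines every closed orientable aspherical 3-manifold up to finitely many possibilities.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Algebraic Introduction}

The isomorphism problem asks whether a group $G$ can be recovered from its group algebra. We study a harder version, in which only the derived category of $\C G$ is given, for fundamental groups of aspherical 3-manifolds.

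The classical approach, due to Higman \cite{higman}, is to show that every unit of $\C G$ is a multiple of a group element. It meets two obstacles here. First, the statement about units is false for a flat 3-manifold \cite{gardam}. Second, a derived equivalence need not come from an isomorphism of algebras, and need not send modules to modules. For a rational homology sphere, for instance, the trivial module is a spherical object and gives a spherical twist.

For manifolds containing a torus, we show that every derived equivalence is nevertheless birational: it becomes a module of rank one over a skew field of fractions. We then recover the group from its action on a tree built out of skew fields.

\subsection{Symplectic Introduction}

By the work of Abouzaid \cite{ab1,ab2}, the wrapped Fukaya category $\cW(T^*M)$ is generated by a cotangent fibre, and the endomorphisms of the fibre are the chains on the based loop space of $M$. How much of $M$ does this category remember?

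Karabas and Lee \cite{kl} computed the algebra of the fibre for lens spaces. They showed that over $\Z$ it determines exactly the homotopy type, whereas over $\C$ it sees only the order of the fundamental group. They also pointed out that the category is a priori a weaker invariant than this algebra, since an equivalence need not preserve the fibre, and they drew a comparison with the reconstruction theorem of Bondal and Orlov \cite{bo}. We prove reconstruction theorems for the category itself.

Other rigidity results start from different data. Abouzaid and Kragh \cite{ak} proved that a symplectomorphism of cotangent bundles induces a simple homotopy equivalence of the bases, and Kim \cite{kim} developed a categorical version which uses the fundamental group of the ambient manifold. Harr \cite{harr} reconstructs graphs and surfaces from their derived categories of all sheaves. There is also a parallel with the reconstruction of 3-manifolds from finite quotients of their groups, see \cite{xu} for the hyperbolic case. Finite quotients fail to distinguish certain torus bundles and graph manifolds \cite{funar,wilkes}. By Theorem \ref{thm:toroidal}, the wrapped Fukaya category distinguishes all of these.

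\subsection{Results and the Structure of the Paper}

Throughout, $M$ and $N$ are closed connected orientable 3-manifolds. We call $M$ \emph{toroidal} if it is irreducible and contains an embedded incompressible torus. By geometrisation, every irreducible non-geometric $M$ is toroidal.

\begin{thm}[Section \ref{sec:toroidal}]\label{thm:toroidal}
Let $M$ be toroidal. Then $\cW(T^*M;\C)$ and $\cW(T^*N;\C)$ are Morita equivalent if and only if $M$ and $N$ are diffeomorphic. The same holds over $\Z$.
\end{thm}

\begin{proof}[Idea of proof]
The equivalence is given by a complex $T$ of bimodules. By cutting $T$ along the Bass--Serre tree of a torus decomposition, we find morphisms in both directions between the two cotangent fibres whose composition is nonzero. An Euler characteristic inequality then shows that $T$ has generic rank one. This embeds $\pi_1N$ in the unit group of a graph of skew fields, which acts on a tree. A version of Gauss's lemma removes all denominators and conjugates $\pi_1N$ onto $\pi_1M$, up to scalars.
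\end{proof}

\begin{thm}[Section \ref{sec:hyperbolic}]\label{thm:hyperbolic}
Let $M$ be hyperbolic. If $\cW(T^*M;\Z)$ and $\cW(T^*N;\Z)$ are Morita equivalent, then $N$ is hyperbolic and $\Vol(N)=\Vol(M)$.
\end{thm}

\begin{proof}[Idea of proof]
The fundamental class generates $K_3$ of the category modulo torsion. Hence the equivalence preserves the volume of a complex of local systems, up to sign. This volume is bounded in terms of the total rank of the homology, which the equivalence could increase. By testing against a virtual fibre surface, we show that it does not increase for high symmetric powers of the holonomy.
\end{proof}

\begin{cor}[Section \ref{sec:finite}]\label{cor:finite}
Let $M$ be aspherical. Up to diffeomorphism, there are only finitely many $N$ for which $\cW(T^*N;\Z)$ is Morita equivalent to $\cW(T^*M;\Z)$. All of them have the same simplicial volume.
\end{cor}

\begin{rmk}
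When $M$ is hyperbolic, or is Seifert fibred with no incompressible torus, we do not prove that $N$ is diffeomorphic to $M$. We do not treat connected sums.
\end{rmk}

Section \ref{sec:setting} translates the problem into algebra and proves the lemmas used throughout. The rest of the paper has two parts. Part \ref{part:toroidal} proves Theorem \ref{thm:toroidal}. Part \ref{part:atoroidal} proves Theorem \ref{thm:hyperbolic} and Corollary \ref{cor:finite}.

\subsection{Notations and Conventions}

Gradings are homological, and equivalences are linear over the coefficient ring. We refer to \cite{afw} for geometrisation and for standard facts on 3-manifold groups. Statements about right modules are also used for left modules.
\begin{itemize}
\item $G,H$: the groups $\pi_1M$ and $\pi_1N$,
\item $A,B$: the algebras $\C G$ and $\C H$,
\item $T,T^\vee$: the bimodule complexes giving an equivalence and its inverse,
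\item $\cD_L$: the Linnell skew field of a group $L$,
\item $[X]\in\Z$: the class of a perfect complex $X$ in $K_0$,
\item \emph{finite module}: a module of finite dimension over $\C$,
\item \emph{unfaithful module}: a module with nonzero annihilator,
\item \emph{monomial}: a nonzero scalar multiple of a group element.
\end{itemize}

\section{Setting}\label{sec:setting}

From now on, $M$ is aspherical and $\cW(T^*M;\C)$ is Morita equivalent to $\cW(T^*N;\C)$. An equivalence over $\Z$ gives one over $\C$ by extension of scalars.

\subsection{From Fukaya Categories to Group Algebras}

Orientable 3-manifolds are spin. So by \cite{ab1,ab2}, $\cW(T^*M;k)$ is Morita equivalent to the dg algebra $C_*(\Omega M;k)$, which is quasi-isomorphic to $kG$.

\begin{lem}\label{lem:type}
$N$ is aspherical. It is hyperbolic if and only if $M$ is.
\end{lem}

\begin{proof}
$H_*(\Omega N;\C)$ is the graded endomorphism algebra of a perfect complex over $A$, so it is bounded. If $N$ were not aspherical, its universal cover would be homotopy equivalent to $S^3$ or to a nontrivial wedge of 2-spheres, and this homology would be unbounded.

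Hochschild homology is Morita invariant, and $HH_n(A)=\bigoplus_{[g]}H_n(Z(g);\C)$, where $Z(g)$ is the centraliser \cite{burghelea}. If $M$ is hyperbolic, then $Z(g)$ is cyclic for $g\neq1$, so $HH_2\oplus HH_3$ has finite dimension. If $M$ is Seifert fibred, the powers of the fibre give infinitely many nonzero summands of $HH_3$. If $M$ is Sol or non-geometric, a suitable element of a torus subgroup has pairwise non-conjugate positive powers with centraliser $\Z^2$, and $HH_2$ has infinite dimension.
\end{proof}

Thus $A$ and $B$ are derived equivalent. By \cite{rickard}, there is a complex $T$ of $B$-$A$-bimodules such that $T$ and $T^\vee=\mathbf R\Hom_A(T,A)$ are perfect on both sides, and
\[T\dt_AT^\vee\simeq B,\qquad T^\vee\dt_BT\simeq A.\]
In particular, the graded endomorphism algebra of $T$ over $A$ is $B$, in degree zero.

We use the following facts for both $G$ and $H$.
\begin{enumerate}
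\item[(F1)] The assembly map $H_*(M;\mathbf K(k))\to K_*(kG)$ is an isomorphism for $k=\Z$ and $k=\C$ \cite{bfl}. In particular, $K_0(A)=\Z$ is generated by $A$. So perfect complexes are represented by bounded complexes of finitely generated free modules, and the equivalence preserves $[X]$ up to sign.
\item[(F2)] We have $\Tor^A_p(Y,Y')=H_p(G;Y\otimes Y')=H^{3-p}(G;Y\otimes Y')$. An invariant tensor spans a finite submodule in each factor. Hence $\Tor_3^A(Y,Y')=0$ if $Y$ or $Y'$ has no nonzero finite submodule.
\item[(F3)] For each subgroup $L\leq G$, the algebra $\C L$ generates a skew field $\cD_L\subset\cD_G$ inside the algebra of affiliated operators \cite{linnell,kielak-linton}. Coset representatives of $L$ in $G$ are linearly independent over $\cD_L$. In particular, $A$ is a domain.
\end{enumerate}

\subsection{Skew Fields and Euler Characteristics}

The flat dimension of $\cD_G$ was used by Jaikin-Zapirain and Linton \cite{jl} to study coherence. We need the following case.

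\begin{lem}\label{lem:flat}
Let $(k,\cE)$ be $(\C,\cD_G)$ or $(\C((t)),\cD_G((t)))$. Then $\cE$ has flat dimension at most one over $kG$.
\end{lem}

\begin{proof}
For $L\leq G$, let $\cE_L$ be $\cD_L$ or $\cD_L((t))$ respectively. Call $L$ good if $\cE$, or equivalently $\cE_L$, has flat dimension at most one over $kL$. Free groups are good, and virtually good groups are good by transfer. If $L$ is abelian, then $\cE$ is flat over $kL$. So by Mayer--Vietoris, a graph of good groups with abelian edge groups is good.

Suppose $L=L'\rtimes\langle s\rangle$ with $L'$ good. The skew Laurent ring $kL\otimes_{kL'}\cE_{L'}=\cE_{L'}[s^{\pm1}]$ has flat dimension at most one over $kL$. It is a principal ideal domain and embeds in $\cE$ by (F3), so $\cE$ is flat over it. Hence $L$ is good.

If $M$ is hyperbolic, then $G$ is virtually surface-by-cyclic \cite{agol}. Otherwise a finite cover of $M$ is toroidal. The pieces obtained by cutting this cover along tori have virtually free-by-cyclic groups \cite[Theorem 1.1]{kielak-linton}.
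\end{proof}

\begin{cor}\label{cor:unfaithful}
If $Y$ is a perfect unfaithful $A$-module, then $Y\dt_A\cD_G$ is concentrated in degree one and has dimension $-[Y]$. In particular, $[Y]\leq0$. If $Y$ is finite, then $Y\dt_A\cD_G=0$.
\end{cor}

\begin{proof}
An element which kills $Y$ becomes invertible in $\cD_G$, so $Y\otimes_A\cD_G=0$. Now apply Lemma \ref{lem:flat}. A finite module is perfect and unfaithful, and $[Y]=\chi(M)\dim Y=0$.
\end{proof}

The next lemma is modelled on Mukai's inequality for K3 surfaces, in the form used in \cite{hms}.

\begin{lem}\label{lem:euler}
Let $X$ be a bounded complex of right $B$-modules whose homology modules are perfect. Let $\cE$ be a skew field over $\C$, and let $E$ be a bounded complex of $B$-$\cE$-bimodules whose homology has finite dimension over $\cE$. Assume that $H_*(X)$ or $H_*(E)$ has no nonzero finite $B$-submodule. Then
\[\dim_\cE H_{n+1}(X\dt_BE)\geq\sum_{i+j=n}-[H_j(X)]\cdot\dim_\cE H_i(E).\]
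\end{lem}

\begin{proof}
The K\"unneth spectral sequence has the terms $\Tor_p^B(H_j(X),H_i(E))$. By (F2), they vanish for $p\geq3$, so those with $p=1$ survive. For fixed $i$ and $j$, the alternating sum of their dimensions is $[H_j(X)]\dim H_i(E)$. Hence the term with $p=1$ has dimension at least $-[H_j(X)]\dim H_i(E)$.
\end{proof}

\part{Toroidal Manifolds}\label{part:toroidal}

\section{Equivalences are Birational}\label{sec:birational}

In this part, $M$ is toroidal. The goal of this section is to show that $T\dt_A\cD_G$ has dimension one.

\subsection{Torus Decompositions}

We cut $M$ along a nonempty family of incompressible tori. There are three cases.
\begin{enumerate}
\item[(a)] $M$ is not geometric. We use the JSJ tori and put $Z_0=1$.
\item[(b)] $M$ is Seifert fibred over a hyperbolic orbifold. We use one vertical torus, and $Z_0$ is the subgroup generated by the fibre.
\item[(c)] $G$ is virtually polycyclic. One torus cuts $M$ into $T^2\times I$, or into two twisted $I$-bundles over the Klein bottle.
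\end{enumerate}

We get a graph of groups $\Gamma$ with Bass--Serre tree $\cT$. Let $G_v$ be the vertex groups, and put $A_v=\C G_v$. For an oriented edge $e$ leaving $v$, let $P_e\cong\Z^2$ be the edge group in $G_v$, and let $\bar e$ be the opposite edge.

A vertex is \emph{large} if its piece is hyperbolic, or is Seifert fibred over a hyperbolic orbifold. We let $Z_v$ be trivial in the first case and the fibre subgroup in the second. The remaining vertices, whose pieces are $I$-bundles, are \emph{thin}. In cases (a) and (b), every edge has a large endpoint. The following facts are standard \cite{afw}.
\begin{enumerate}
\item[(T1)] $G_v$ is locally indicable. Hence every unit of $A_v$ is a monomial \cite{higman}.
\item[(T2)] Let $e,e'$ leave a large vertex $v$, and let $g\in G_v$. Then $P_e\cap gP_{e'}g^{-1}=Z_v$, unless $e=e'$ and $g\in P_e$. The set $P_e\backslash G_v/P_{e'}$ is infinite. The group $G_v$ has a normal subgroup $G'\times Z_v$ of finite index with $G'$ bi-orderable. (For hyperbolic pieces, this follows from virtual specialness.)
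\item[(T3)] In cases (a) and (b), the pointwise stabiliser of any segment of length six in $\cT$ is $Z_0$.
\end{enumerate}

\begin{lem}\label{lem:coherent}
The homology modules of a perfect complex over $A$ or $B$ are perfect.
\end{lem}

\begin{proof}
The rings $A_v$ are coherent \cite[Corollary 1.2]{kielak-linton} and the rings $\C P_e$ are Noetherian, so $A$ is coherent \cite{waldhausen-k}. By Lemma \ref{lem:type}, $N$ has a toroidal finite cover, so $B$ is coherent as well. Both rings have finite global dimension.
\end{proof}

\subsection{A Nonzero Composition}

We cut $T$ along an edge of $\cT$, in the spirit of Waldhausen's splitting of chain complexes \cite{waldhausen-k}.

\begin{prp}\label{prp:composition}
After shifting $T$, there are morphisms $\ssb\colon A\to T$ and $\sa\colon T\to A$ in the derived category of $A$ such that $\sa\ssb\in A$ and $\ssb\sa\in B$ are nonzero.
\end{prp}

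\begin{proof}
Since $A$ and $B$ are domains, it is enough to make one of the compositions nonzero.

In case (c), $A$ is Noetherian and $\cD_G$ is its Ore localisation, hence flat. As $[T]=\pm1$, the space $H_*(T)\otimes_A\cD_G$ is nonzero. Its dual is $\cD_G\otimes_AH_*(T^\vee)$. So some classes $\ssb\in H_i(T)$ and $\sa\in H_{-i}(T^\vee)$ have nonzero pairing.

Consider cases (a) and (b). Let $F$ be the fraction field of $\C Z_0$. The ring $A'=FA$ is a central localisation of $A$. Let $C$ and $C'$ be bounded complexes of finitely generated free $A'$-modules representing $T\otimes_AA'$ and $A'\otimes_AT^\vee$. It suffices to find homogeneous cycles $z\in C$ and $z'\in C'$ such that $z\otimes z'$ is nonzero in $H_*(C\otimes_{A'}C')$. Indeed, after clearing denominators they define $\ssb$ and $\sa$ with $\ssb\sa\neq0$, and their degrees add up to zero because $B$ lies in degree zero.

\emph{Step 1: cocycles supported on half-trees.} Fix a vertex $o\in\cT$. The complexes have $F$-bases $x_lg^{-1}$ and $gx'_l$, where $g\in G/Z_0$ and $l$ runs over a finite set. We say that these elements have \emph{position} $go$.

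Fix an edge of $\cT$, with stabiliser $P$. It separates $\cT$ into two half-trees. Let $C^+$ and $C^-$ be the subcomplexes of $C$ spanned by the basis elements with position in the respective half-tree, together with their boundaries. For fixed $s\in G$, the segment $[go,gso]$ crosses our edge only for $g$ in finitely many cosets of $P$. Hence $C^+\cap C^-$ is finitely generated over the Noetherian ring $FP=F\cdot\C P$. There is an exact sequence
\[0\to C^+\cap C^-\to C\to C/C^+\oplus C/C^-\to0.\]

The complexes of $A'$-modules whose homology is finitely generated over $FP$ form a thick subcategory. It does not contain $A'$. Since $T$ generates, it does not contain $C$. So some cycle $z\in C$ is nonzero in $H_*(C/C^+)$ or in $H_*(C/C^-)$. This gives a half-tree $\Omega$ and an $F$-linear functional $\zeta\colon C\to F$ with $\zeta(z)=1$, which vanishes on boundaries and on all basis elements with position outside $\Omega$. In the same way, we get $z',\zeta',\Omega'$ for $C'$. We are free to translate the second triple by any element of $G$.

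\emph{Step 2: the choice of a translate.} Let $p\in\Omega$ and $p'\in\Omega'$ be the vertices adjacent to the complements. Choose $r$ such that all positions occurring in $z$ and $z'$ are within distance $r$ of $p$ and $p'$ respectively. A \emph{turn} is an ordered pair of consecutive edges. We claim that, after translation, $\Omega$ and $\Omega'$ are disjoint and the segment $I=[p,p']$ joining them has the following property. It contains a turn, at distance more than $r+3$ from both ends, which is not $G$-equivalent to any other turn of $I$.

Every edge path in $\Gamma$ lifts to a segment of $\cT$, because the edge groups are proper subgroups of the vertex groups. So there are a segment $I_1$ which leaves $\Omega$ at $p$ and a segment $I_2$ which enters $\Omega'$ at $p'$, both longer than $r+3$, whose other endpoints lie over the same large vertex. Translate $I_2$, together with the second triple, so that it starts where $I_1$ ends. Translating further by the stabiliser of this vertex produces infinitely many inequivalent turns, by (T2). All but finitely many of them have the required property.

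\emph{Step 3: convolution.} For $x\in C$ and $x'\in C'$, put
\[\Theta(x\otimes x')=\sum_{g\in Z_0\backslash G}\zeta(xg^{-1})\,\zeta'(gx')\in F.\]
If a term is nonzero, then $g^{-1}I\subset[s,s']$ as oriented segments, for some positions $s$ of $x$ and $s'$ of $x'$. So the sum is finite by (T3). It is $A'$-balanced and vanishes on boundaries.

Take $x=z$ and $x'=z'$. The points of $[s,s']$ at distance more than $r$ from both ends lie in $I$. So for a nonzero term, $g^{-1}$ maps the segment of length six centred at the special turn into $I$, preserving the orientation. It must then fix this segment, and $g\in Z_0$ by (T3). Hence $\Theta(z\otimes z')=1$.
\end{proof}

We fix $\sa$ and $\ssb$, and put $\alpha=\sa\ssb\in A$.

\subsection{The Generic Rank}

\begin{prp}\label{prp:rank}
The homology of $E=T\dt_A\cD_G$ is one-dimensional and lies in degree zero.
\end{prp}

\begin{proof}
Write $E_i=H_i(E)$. Since $\alpha$ is invertible in $\cD_G$, we have $E_0\neq0$. If all other $E_i$ vanish, we are done because $[T]=\pm1$. Assume that they do not.

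Let $j\neq0$ and $z\in H_j(T)$. Then $z\sa$ is an endomorphism of $T$ of degree $j$, so it is zero. Hence $z\alpha=0$, and $H_j(T)$ is unfaithful over $A$. Similarly, so is $H_j(T^\vee)$. These bimodules are perfect on both sides by Lemma \ref{lem:coherent}. Lemma \ref{lem:flat} and Corollary \ref{cor:unfaithful} give
\begin{equation}\label{eq:Ei}
E_i[1]\simeq H_{i-1}(T)\dt_A\cD_G\quad(i\neq0,1),\qquad E_1^*[1]\simeq\cD_G\dt_AH_{-2}(T^\vee),
\end{equation}
where $E_1^*$ is the dual over $\cD_G$.

Let $U$ be a finite $B$-module. Tensoring $U$ with a complex which is perfect over $B$ gives finite homology, and finite $A$-modules are killed by $\cD_G$. So $U\dt_BE=0$, and (\ref{eq:Ei}) shows that $U\dt_BE_i=0$ for $i\neq0,1$. It shows the same for $E_1^*$, hence for $E_1$ by (F2). Therefore $U\dt_BE_0=0$ too. Looking at $\Tor_3$, we see that no $E_i$ has a nonzero finite submodule.

By (\ref{eq:Ei}) and our assumption, there is a perfect unfaithful $A$-module $Y$ with $[Y]<0$. Using $g\mapsto g^{-1}$, we may take it to be a right module. Let $\alpha'\neq0$ kill $Y$, and put $X=\mathbf R\Hom_A(T,Y)=Y\dt_AT^\vee$. The element $\ssb\alpha'\sa\in B$ is nonzero, since $\alpha\alpha'\alpha\neq0$, and it kills $H_*(X)$. So $[H_j(X)]\leq0$ for all $j$. As $X\dt_BE\simeq Y\dt_A\cD_G$, Lemma \ref{lem:euler} gives
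\[|[Y]|\geq\sum_j|[H_j(X)]|\cdot\dim H_*(E)\geq|[Y]|\cdot\dim H_*(E).\]
This contradicts $\dim H_*(E)\geq2$.
\end{proof}

\section{Proof of Theorem \ref{thm:toroidal}}\label{sec:toroidal}

\subsection{The Graph of Skew Fields}

Put $D_v=\cD_{G_v}$ and $K_e=\cD_{P_e}$. The latter is the fraction field of the unique factorisation domain $\C P_e$. By (F3), $A_v\cap K_e=\C P_e$.

Let $\Pi$ be the fundamental groupoid of the graph of groups. Let $\mathbf R$ be the corresponding path ring of the skew fields. It is generated by $\prod_vD_v$ and by a letter $e=1_ve1_w$ for each edge from $v$ to $w$. The relations say that $e\bar e=1_v$ and that conjugation by $e$ is the given identification of $K_{\bar e}$ with $K_e$. Fix a base vertex $v_0$ and put $R=1_{v_0}\mathbf R1_{v_0}$. There are homomorphisms $A\to R\to\cD_G$. A \emph{word} is a composable product $d_0e_1d_1\cdots e_nd_n$ with $d_i\in D_{v_i}^\times$.

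We use two facts from the theory of coproducts and HNN extensions over skew fields \cite{bergman,cohn,dicks}. See \cite{fs} for an earlier use of such rings for 3-manifold groups.
\begin{itemize}
\item $R$ is a semifir. In particular, finitely generated submodules of free modules are free, and all modules have flat dimension at most one.
\item Filter $\mathbf R$ by the number of letters, and let $\ell(x)$ be the filtration degree of $x$. For $n\geq1$,
\begin{equation}\label{eq:graded}
\mathrm{gr}_n\mathbf R=\bigoplus_{e_1\cdots e_n}D_{v_0}\otimes_{K_{e_1}}\bar D_{v_1}\otimes_{K_{e_2}}\cdots\otimes\bar D_{v_{n-1}}\otimes_{K_{e_n}}D_{v_n}.
\end{equation}
The sum is over edge paths. The bar denotes the quotient by $K_{e_{i+1}}$ if $e_{i+1}=\bar e_i$, and has no effect otherwise.
\end{itemize}

The same formula holds for $\C\Pi$, with $A_v$ and $\C P_e$ in place of $D_v$ and $K_e$. The modules $\bar A_v$ are free over the edge rings and embed in $\bar D_v$. By induction on $n$, it follows that $\mathrm{gr}\,\C\Pi$ embeds in $\mathrm{gr}\,\mathbf R$.

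Let $X_e$ be the sum of the terms of (\ref{eq:graded}) over all paths ending in $e$, with the last factor omitted. Let $Y_e$ be the sum over all paths starting with $e$, with the first factor omitted. These are vector spaces over $K_e$. Their analogues for $\C\Pi$ are free $\C P_e$-submodules $X_e^A\subset X_e$ and $Y_e^A\subset Y_e$.

A \emph{direction} at $v$ is a pair $(dK_e^\times,e)$, where $e$ leaves $v$ and $d\in D_v^\times$. Let $x\in\mathbf R1_v$ and $y\in1_v\mathbf R$ be nonzero. We say that $x$ \emph{ascends} in this direction if $\ell(xde)=\ell(x)+1$, and that $y$ ascends in it if $\ell(\bar ed^{-1}y)=\ell(y)+1$. The next lemma is a form of Cohn's leading term argument \cite{cohn}.

\begin{lem}\label{lem:length}\mbox{}
\begin{enumerate}
\item Each of $x$ and $y$ fails to ascend in at most one direction. If $\ell(xy)<\ell(x)+\ell(y)$, they fail in a common direction.
\item Suppose $\ell(x'e)=\ell(x')+1$ and $\ell(ey')=\ell(y')+1$. Then $x'e$ and $ey'$ have leading terms $\xi\otimes1$ and $1\otimes\eta$, with $\xi\in X_e$ and $\eta\in Y_e$. The leading term of $x'ey'$ is $\xi\otimes\eta$.
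\item Every unit of $R$ is a word.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Elements of length zero ascend in every direction, so assume that both lengths are positive. The leading terms of $x$ and $y$ lie in $\bigoplus_eX_{\bar e}\otimes_{K_e}D_v$ and $\bigoplus_eD_v\otimes_{K_e}Y_e$. Choose bases of $X_{\bar e}$ and $Y_e$. Let $x_i,y_j\in D_v$ be the nonzero coordinates, each labelled by its edge $e$. In degree $\ell(x)+\ell(y)$, the coordinates of $xy$ are the products $x_iy_j$, taken modulo $K_e$ when both labels are $e$. They all vanish exactly when all labels equal one edge $e$, and there is $d\in D_v^\times$ with $x_id\in K_e$ and $d^{-1}y_j\in K_e$ for all $i,j$. Taking $y=de$ or $x=\bar ed^{-1}$, we see that these are the conditions for failing to ascend in the direction $(dK_e^\times,e)$.

(2) This is immediate from (\ref{eq:graded}).

(3) Let $xy=1$. Replace $(x,y)$ by $(xu,u^{-1}y)$, where the word $u$ minimises the sum of $n=\ell(x)$ and $m=\ell(y)$. If $n$ or $m$ is zero, we are done. Otherwise, by (1), we may assume that both elements fail to ascend in a direction $(K_e^\times,e)$. Then $x=x_1\bar e+x_2$ and $y=ey_1+y_2$, with $\ell(x_i)<n$ and $\ell(y_i)<m$. Minimality forces $\ell(x_2e)=n$ and $\ell(\bar ey_2)=m$. In
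\[xy=x_1y_1+x_2y_2+x_1\bar ey_2+x_2ey_1,\]
the first two terms have length at most $n+m-2$. By (2), the last two have length $n+m-1$, and their leading terms lie over paths with different $n$-th edges. So $\ell(xy)>0$, a contradiction.
\end{proof}

By (3) and (\ref{eq:graded}), $R^\times$ is the fundamental group of the graph of groups $(D_v^\times,K_e^\times)$. Let $\cT_R$ be its Bass--Serre tree. Its vertices are the cosets $uD_v^\times$ of words $u$ starting at $v_0$. Let $o=D_{v_0}^\times$.

For $0\neq x\in R$, the numbers $\ell(xu)$ and $\ell(u^{-1}x)$ are functions on the vertices, which change by at most one along an edge. Move along a segment. If one of these functions does not decrease at some step, then by (1) it increases at all later steps. We conclude:
\begin{equation}\label{eq:ascend}
\text{both functions increase along every edge pointing away from $o$ at distance $>\ell(x)$ from $o$.}
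\end{equation}

\begin{prp}\label{prp:phi}
There are an injective algebra homomorphism $\phi\colon B\to R$ and elements $a,b\in R$ such that
\[ab=\alpha,\qquad a\,\phi(B)\,b\subset A,\qquad bAa\subset\phi(B).\]
\end{prp}

\begin{proof}
Let $W=H_0(T\dt_AR)$. Since $R$ is a semifir, $W$ is finitely generated and $W\otimes_R\cD_G$ embeds in $H_0(T\dt_A\cD_G)$. The latter is one-dimensional by Proposition \ref{prp:rank}. The image of any nonzero map $W\to R$ is free and splits off, and $\sa$ gives such a map. Hence $W=R\oplus W'$ with $\Hom_R(W',R)=0$.

Every endomorphism of $W$ preserves $W'$. So $B$ acts on $W/W'=R$, which defines $\phi$. Let $a$ and $b$ be the elements induced by $\sa$ and $\ssb$. Then $a\phi(\beta)b=\sa\beta\ssb$ for $\beta\in B$, and $\phi(\ssb x\sa)=bxa$ for $x\in A$. If $\phi(\beta)=0$, then $(\ssb\sa)\beta(\ssb\sa)=0$, so $\beta=0$.
\end{proof}

\subsection{Normalised Frames}

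The group $H$ acts on $\cT_R$ through $\phi$. If it fixed a vertex, $\ell$ would be bounded on $\phi(B)$. But $\ell(bga)$ is unbounded for $g\in G$, by (\ref{eq:ascend}) and Lemma \ref{lem:length}(2). So $H$ has a minimal invariant subtree $\cS$, which has no leaves and has finite quotient.

Let $\ep$ be an oriented edge of $\cS$ over $e$. A \emph{frame} of $\ep$ is a word $u$ such that $\ep$ goes from $uD_v^\times$ to $ueD_w^\times$. It is unique up to right multiplication by $K_e^\times$. We will reduce this ambiguity to monomials.

Let $\Sigma_\ep$ be the set of $x\in a\phi(H)$ with $\ell(xue)=\ell(xu)+1$. For $x\in\Sigma_\ep$, let $\xi_x\otimes1$ be the leading term of $xue$. The orbit $Ho$ goes arbitrarily far on both sides of $\ep$. By (\ref{eq:ascend}), $\Sigma_\ep$ contains $a\phi(h)^{-1}$ whenever $ho$ is far behind $\ep$.

Now choose $h'$ with $h'o$ far ahead of $\ep$, and put $y=\phi(h')b$. By (\ref{eq:ascend}), $u^{-1}y$ has a leading term $1\otimes\eta$ with $\eta\in Y_e$. Since $xy\in A$, we get
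\[\xi_x\otimes\eta\in X_e^A\otimes_{\C P_e}Y_e^A\qquad\text{for all }x\in\Sigma_\ep.\]
Extend a basis of $Y_e^A$ to a basis of $Y_e$, and let $f$ be a nonzero coordinate of $\eta$. Then $\xi_xf\in X_e^A$ for all $x\in\Sigma_\ep$. So the following definition can be met by rescaling $u$.

\begin{dfn}
A frame of $\ep$ is \emph{normalised} if all $\xi_x$ with $x\in\Sigma_\ep$ lie in $X_e^A$, and the greatest common divisor of all their coordinates is $1$.
\end{dfn}

Choose a normalised frame $u_\ep$ for each $\ep$. It is unique up to $\C^\times P_e$. Hence the frames are \emph{equivariant}, in the sense that
\[\phi(h)u_\ep\in u_{h\ep}\,\C^\times P_e.\]
The word $\tilde u_\ep=u_{\bar\ep}\bar e$ is a second frame of $\ep$. For edges $\ep,\ep'$ leaving the same vertex and lying over $e,e'$, put
\[d_{\ep\ep'}=\tilde u_\ep^{-1}u_{\ep'}\in D_v^\times,\qquad\kappa_\ep=d_{\ep\ep}\in K_e^\times.\]
Directly from the definitions,
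\begin{equation}\label{eq:kappa}
\kappa_{\bar\ep}=\bar e\,\kappa_\ep^{-1}e,\qquad d_{\ep\ep'}\,\kappa_{\ep'}^{-1}\,d_{\ep'\ep}\,\kappa_\ep^{-1}=1.
\end{equation}
Our aim is to make all $d_{\ep\ep'}$ monomials. As before, $\bar d_{\ep\ep'}$ is the class modulo $K_e$ if $e=e'$, and is $d_{\ep\ep'}$ itself otherwise.

\begin{lem}\label{lem:frames}\mbox{}
\begin{enumerate}
\item If $\ep\neq\ep'$, then $\bar d_{\ep\ep'}$ is a nonzero element of $\bar A_v$.
\item For the stabiliser $H_\ep$, the map $h\mapsto u_\ep^{-1}\phi(h)u_\ep\in\C^\times P_e$ induces an isomorphism from $H_\ep$ onto a subgroup of finite index in $P_e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The class is nonzero because $\ep\neq\ep'$. Let $x\in\Sigma_{\bar\ep}$. Then $x\in\Sigma_{\ep'}$, and the leading term of $xu_{\ep'}e'$ is $\xi_x\otimes\bar d_{\ep\ep'}\otimes1$, where $\xi_x$ refers to $\bar\ep$. So $f\bar d_{\ep\ep'}\in\bar A_v$ for every coordinate $f$ of every such $\xi_x$. These coordinates have greatest common divisor $1$, and $\bar A_v$ is free over $\C P_e$.

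(2) The map to $P_e$ is injective because $\phi$ is injective and $\C$-linear. The edge $\ep$ gives a splitting of $H$ over $H_\ep$. Its vertex groups have infinite index, so they have no third homology. By Mayer--Vietoris, $H_3(H;\Z)=\Z$ embeds in $H_2(H_\ep;\Z)$. Hence $H_\ep$ has rank two.
\end{proof}

\subsection{A Gauss Lemma}

Gauss's lemma does not hold for a single product in $A_v$, since a polynomial in the Seifert fibre can factor. It holds if we may insert elements of a torus between the factors.

\begin{lem}\label{lem:gauss}
Let $e,e'$ leave a large vertex $v$, and let $P'\leq P_{e'}$ have finite index. Let
\[d=\sum_ig_if_i,\qquad d'=\sum_jf'_jg'_j,\]
where $f_i,f'_j\in K_{e'}$ and $g_i,g'_j\in G_v$, the cosets $g_iP_{e'}$ are distinct, and the cosets $P_{e'}g'_j$ are distinct. Suppose that $dtd'\in A_v+K_e$ for all $t\in P'$. Then $f_if'_j\in\C P_{e'}$ for all $i,j$, except possibly when $e=e'$ and $g_i\in P_e$.
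\end{lem}

\begin{proof}
Write $Z=Z_v$, and let $\C(Z)$ be the fraction field of $\C Z$. Take $G_0=G'\times Z$ as in (T2). By Hughes' theorem \cite{hughes}, $\cD_{G_0}$ embeds in the Malcev--Neumann series ring $\C(Z)((G'))$. Since $D_v=A_v\otimes_{\C G_0}\cD_{G_0}$, we get an injective left $A_v$-linear map
\[\iota\colon D_v\to\prod_{gZ\in G_v/Z}g\,\C(Z)\]
which is the obvious one on $A_v$.

An element of $gK_{e'}g'$ can be written as $xf^{-1}$, where $x$ is supported on $gP_{e'}g'$ and $f$ is supported on the subgroup $g'^{-1}P_{e'}g'\cap G_0$. The series $f^{-1}$ is supported on the same subgroup. So the expansion of our element is supported on $gP_{e'}g'$. Likewise, $\iota(K_e)$ is supported on $P_e$.

Put $s_{ij}=\iota(g_if_if'_jg'_j)$. Then
\[\iota(dtd')=\sum_{i,j}(g_itg_i^{-1})\,s_{ij},\]
and the term with index $(i,j)$ is supported on $g_iP_{e'}g'_j$. Fix a non-exceptional pair $(i,j)$. By (T2), this set meets $P_e$, and each of the other such sets, in at most one coset of $Z$. So outside a finite set of cosets which does not depend on $t$, the components of $(g_itg_i^{-1})s_{ij}$ agree with those of an element of $A_v$.

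Taking $t=1$ shows that $s_{ij}$ has finitely many nonzero components. Varying $t$ moves each of them out of the exceptional set, so each lies in $A_v$. Hence $g_if_if'_jg'_j\in A_v$, and $f_if'_j\in A_v\cap K_{e'}=\C P_{e'}$.
\end{proof}

\subsection{Removing the Denominators}

\begin{lem}\label{lem:large}
Let $x$ be a vertex of $\cS$ over a large vertex $v$. Then $\kappa_\ep\in\C P_e$ for all $\ep$ leaving $x$. If these $\kappa_\ep$ are monomials, so are all $d_{\ep\ep'}$ at $x$.
\end{lem}

\begin{proof}
All edges in this proof leave $x$. For each $\ep'$, let $\mu_{\ep'}\in\C P_{e'}$ be the greatest common divisor of the right coordinates of all $\bar d_{\ep\ep'}\in\bar A_v$ with $\ep\neq\ep'$. The frames $w_{\ep'}=u_{\ep'}\mu_{\ep'}^{-1}$ are again equivariant. Put $c_{\ep\ep'}=\tilde u_\ep^{-1}w_{\ep'}$. This element lies in $A_v$ if $e\neq e'$, and in $A_v+K_e$ if $e=e'$. For fixed $\ep'$, the right coordinates of the $\bar c_{\ep\ep'}$ have greatest common divisor $1$.

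Fix $\ep'$ and $\ep''$, and put $d'=w_{\ep'}^{-1}w_{\ep''}=c_{\ep'\ep'}^{-1}c_{\ep'\ep''}\in K_{e'}A_v$. For $h\in H_{\ep'}$, write $w_{\ep'}^{-1}\phi(h)w_{\ep'}=\lambda t$ with $\lambda\in\C^\times$ and $t\in P_{e'}$. For every $\ep$,
\[c_{\ep\ep'}\,\lambda t\,d'=\tilde u_\ep^{-1}\phi(h)w_{\ep''}\in c_{\ep,h\ep''}\,\C^\times P_{e''}\subset A_v+K_e.\]
By Lemma \ref{lem:frames}(2), $t$ runs over a subgroup of finite index. By Lemma \ref{lem:gauss}, each right coordinate of each $\bar c_{\ep\ep'}$ multiplies each left coordinate of $d'$ into $\C P_{e'}$. Hence $d'\in A_v$. Exchanging $\ep'$ and $\ep''$, we see that $d'$ is a unit of $A_v$. It is a monomial by (T1).

For $\ep\neq\ep'$, it follows that $c_{\ep\ep'}$ is $c_{\ep\ep}$ times a monomial. Since $\bar c_{\ep\ep'}$ is a nonzero element of $\bar A_v$, we get $c_{\ep\ep}\in\C P_e$. So $\kappa_\ep=c_{\ep\ep}\mu_\ep\in\C P_e$. If all $\kappa_\ep$ are monomials, then so are all $c_{\ep\ep}$ and $\mu_\ep$, and hence so is $d_{\ep\ep'}=c_{\ep\ep'}\mu_{\ep'}$.
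\end{proof}

\begin{lem}\label{lem:thin}
Let $x$ be a vertex of $\cS$ over a thin vertex $v$. Then exactly two edges $\ep,\ep'$ of $\cS$ leave $x$, and $d_{\ep\ep'}\in(\C P_e)g$ for some $g\in G_v$.
\end{lem}

\begin{proof}
If the piece is $T^2\times I$, then $D_v=K_e$, and the claim follows from Lemma \ref{lem:frames}(1). Otherwise $G_v$ is the Klein bottle group, and $D_v=K_e\oplus K_eg$ is a quaternion algebra over its centre, where $g\in G_v\setminus P_e$.

The algebra $\C H_x$ embeds in $D_v$, so it satisfies a polynomial identity. Hence $H_x$ is virtually abelian \cite{ip}. It has infinite index in $H$, so its rank is at most two. If $\ep\neq\ep'$ leave $x$, then $H_\ep\cap H_{\ep'}$ therefore has rank two. So $K_e\cap d_{\ep\ep'}K_ed_{\ep\ep'}^{-1}$ contains a non-central element of $D_v$. Both fields equal the centraliser of this element. Thus $d_{\ep\ep'}$ normalises $K_e$, and $d_{\ep\ep'}\in K_e^\times g$. This determines $\ep'$ from $\ep$. Lemma \ref{lem:frames}(1) gives the last claim.
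\end{proof}

\begin{prp}\label{prp:monomial}
There is an equivariant choice of frames for which all $d_{\ep\ep'}$, including the $\kappa_\ep$, are monomials.
\end{prp}

\begin{proof}
In cases (a) and (b), the normalised frames work. If both ends of $\ep$ are large, Lemma \ref{lem:large} and (\ref{eq:kappa}) show that $\kappa_\ep$ and $\kappa_\ep^{-1}$ lie in $\C P_e$. Now let $\ep,\ep'$ be the two edges leaving a thin vertex. Their other ends are large, so $\kappa_\ep^{-1}$ and $\kappa_{\ep'}^{-1}$ lie in $A_v$. By Lemma \ref{lem:thin}, all four factors in the second identity of (\ref{eq:kappa}) lie in $A_v$. So they are units, hence monomials. We have shown that every $\kappa_\ep$ is a monomial, and Lemma \ref{lem:large} finishes these cases.

In case (c), $\cS$ is a line by Lemma \ref{lem:thin}. Let $\deg$ count the prime factors of an element of $K_e^\times G_v$, with sign. If $\ep,\ep'$ are the two edges leaving a vertex, then (\ref{eq:kappa}) gives
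\[\deg\kappa_{\ep'}-\deg\kappa_{\bar\ep}=\deg d_{\ep\ep'}+\deg d_{\ep'\ep}\geq0.\]
So $\deg\kappa$ is monotone along the oriented line. It is periodic by equivariance, hence constant. Therefore $d_{\ep\ep'}$ is a monomial whenever $\ep\neq\ep'$.

Write $\kappa_\ep=\kappa_\ep^+/\kappa_\ep^-$ in lowest terms, and replace each $u_\ep$ by $u_\ep\kappa_\ep^-$. The new frames are equivariant. By (\ref{eq:kappa}), $\tilde u_\ep$ is replaced by $\tilde u_\ep\kappa_\ep^+$ up to a monomial, so the new $\kappa_\ep$ is a monomial. For $\ep\neq\ep'$, the new $d_{\ep\ep'}$ is $(\kappa_\ep^+)^{-1}d_{\ep\ep'}\kappa_{\ep'}^-$ up to a monomial. This is a monomial, because $\kappa_\ep=d_{\ep\ep'}\kappa_{\ep'}^{-1}d_{\ep'\ep}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toroidal}]
Diffeomorphic manifolds have equivalent categories. For the converse, take the frames of Proposition \ref{prp:monomial}. If $\ep'$ starts where $\ep$ ends, then $u_\ep^{-1}u_{\ep'}=e\,d_{\bar\ep\ep'}\in\C^\times\Pi$. Since $\cS$ is connected, $u_\ep^{-1}u_{\ep'}\in\C^\times\Pi$ for any two edges.

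Multiply one frame by an element of $\Pi$ to get $u\in R^\times$. By equivariance, $u^{-1}\phi(H)u\subset\C^\times G$. Forgetting scalars gives a homomorphism $H\to G$, which is injective because $\phi$ is. Let $L$ be its image.

Put $a'=au$ and $b'=u^{-1}b$. Then $b'Aa'\subset\C L$. The images of $a'$ and $b'$ in $\cD_G$ are nonzero, since $a'b'=\alpha$. For $x\in A$, we get
\[b'xb'^{-1}=(b'xa')(b'a')^{-1}\in\cD_L.\]
As $A$ generates the skew field $\cD_G$, it follows that $\cD_L=\cD_G$. So $L=G$ by (F3).

Thus $\pi_1N\cong\pi_1M$. Both manifolds are irreducible and $M$ is Haken, so they are diffeomorphic by Waldhausen's theorem \cite{waldhausen}.
\end{proof}

\part{Manifolds without Incompressible Tori}\label{part:atoroidal}

\section{Proof of Theorem \ref{thm:hyperbolic}}\label{sec:hyperbolic}

In this section, $M$ is hyperbolic. So is $N$, by Lemma \ref{lem:type}. For odd $n$, let $V_n$ be the $G$-module obtained from the holonomy and the $n$-dimensional irreducible representation of $\mathrm{PSL}_2(\C)$.

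\subsection{Families of Local Systems}

Lemma \ref{lem:coherent} does not apply here. We replace it by a statement about one-parameter families. Put $\Lambda=\C[t^{\pm1}]$.

\begin{prp}\label{prp:family}
Let $X$ be a complex of $\Lambda$-$B$-bimodules which is perfect over $B$ and whose homology is finitely generated over $\Lambda$. Then each $Q=H_j(X)$ is perfect and unfaithful over $B$. Moreover, $\C(t)\otimes_\Lambda Q$ has no nonzero finite $B$-submodule.
\end{prp}

\begin{proof}
Put $k=\C((t))$. We first show that
\begin{equation}\label{eq:novikov}
H_p\big(H;V\otimes_kB((t))\big)=0\qquad(p\geq2)
\end{equation}
for every finite-dimensional representation $V$ of $H$ over $k$. We may assume that $V$ is irreducible.

Suppose that $V$ has an invariant $\C[[t]]$-lattice $V_0$. The cellular chain complex of $N$ with coefficients in $V_0\otimes B[[t]]$ is $t$-adically complete and has no $t$-torsion. Modulo $t$ its coefficients form a free $B$-module, so it is exact in positive degrees. By completeness, it is itself exact in positive degrees.

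Suppose that $V$ has no invariant lattice, and let $C$ be any $B$-module. A nonzero invariant in $V\otimes_kC((t))$ would give an equivariant embedding $V^*\to C((t))$, and the preimage of $C[[t]]$ would be an invariant lattice. So $H_3(H;V\otimes_kC((t)))=0$. Taking $C=B$ proves (\ref{eq:novikov}) for $p=3$. Taking $C=\cD_H/B$ shows that the group for $p=2$ embeds in $H_2(H;V\otimes_k\cD_H((t)))$, which vanishes by Lemma \ref{lem:flat}.

We now use Ranicki's criterion \cite{ranicki}. It says that a bounded complex of finitely generated free $B[t^{\pm1}]$-modules is perfect over $B$ if and only if it becomes acyclic over both $B((t))$ and $B((t^{-1}))$. Each $Q$ has a finite free resolution over $B[t^{\pm1}]$, obtained from the cellular chains of the universal cover of $N$. So the criterion applies to each $Q$ and to $X$.

It follows that the spectral sequence with the terms $H_p(H;H_j(X)\otimes_\Lambda B((t)))$ converges to zero. By (\ref{eq:novikov}), it has only two adjacent columns, so all terms vanish. The same holds for $t^{-1}$. Hence each $Q$ is perfect over $B$.

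The ring $\mathrm{End}_\Lambda(Q)$ satisfies a polynomial identity and $B$ does not, so $Q$ is unfaithful. Finally, the $\Lambda$-torsion of $Q$ is a finite module, so the quotient $Q'$ by it is perfect. For a finite module $U$, the space $\Hom_B(U,Q')=\Tor_3^B(Q',U^*)$ has finite dimension and is torsion-free over $\Lambda$. So it is zero, which gives the last claim.
\end{proof}

\subsection{Symmetric Powers}

The following variant of Raghunathan's vanishing theorem \cite{raghunathan} is proved by the usual Bochner argument.

\begin{lem}\label{lem:vanishing}
If $U$ is a finite $A$-module, then $V_n\dt_AU=0$ for all large odd $n$.
\end{lem}

\begin{proof}
Give the flat bundle of $V_n$ its homogeneous Hermitian metric, and that of $U$ any Hermitian metric. Write the flat connection on their tensor product as $\nabla+\theta$, with $\nabla$ unitary and $\theta=\theta^n\otimes1+1\otimes\theta^U$ self-adjoint. For an orthonormal coframe $e^i$ on $M$, put $c_i=e^i\wedge-\iota_i$ and $\hat c_i=e^i\wedge+\iota_i$. Then
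\[d+d^*=D+\Psi,\qquad D=\sum_ic_i\nabla_i,\qquad\Psi=\sum_i\hat c_i\theta_i.\]
The $c_i$ anticommute with the $\hat c_j$, and $\theta^n$ is parallel. So $D\Psi+\Psi D$ is a bundle endomorphism which is bounded independently of $n$.

The operators $\theta^n_i$ are the angular momentum matrices $J_i$ of spin $j=(n-1)/2$. On each irreducible Clifford summand, the $\hat c_i$ are the Pauli matrices $\sigma_i$, up to a common sign. The eigenvalues of $\sum_i\sigma_i\otimes J_i$ are $j$ and $-j-1$. Hence $\|\Psi\omega\|\geq(j-c)\|\omega\|$, with $c$ independent of $n$. So there are no harmonic forms when $n$ is large.
\end{proof}

\begin{prp}\label{prp:dimension}
For all large odd $n$, the homology of $E_n=V_n\dt_AT^\vee$ has total dimension at most $n$.
\end{prp}

\begin{proof}
By \cite{agol}, $G$ has a subgroup $G_0=S\rtimes\Z$ of finite index, where $S$ is a closed surface group with $\chi(S)<0$. Consider the right and left $A$-modules
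\[Y=V_3\otimes_{\C S}A,\qquad Y'=A\otimes_{\C S}V_5.\]
They are perfect, with $[Y]=3\chi(S)$ and $[Y']=5\chi(S)$. They are also induced from the $G_0$-modules $V_3\otimes\Lambda$ and $V_5\otimes\Lambda$, where $\Lambda=\C[G_0/S]$. So they have commuting actions of $\Lambda$, over which they are free of finite rank. Proposition \ref{prp:family} applies to
\[X=Y\dt_AT^\vee,\qquad X'=T\dt_AY'.\]

Put $E=X'\otimes_\Lambda\C(t)$. Then
\[H_*(X\dt_BE)=H_*\big(S;V_3\otimes Y'\otimes_\Lambda\C(t)\big).\]
On the normal core of $G_0$, the module $Y'\otimes_\Lambda\C(t)$ is a sum of twists of $V_5$ by characters. Subgroups of finite index in $S$ are Zariski dense, so each $V_n$ is absolutely irreducible on them. Hence there are no invariants or coinvariants, and this homology lies in degree one.

All $[H_j(X)]$ are non-positive, and one of them is negative since $[X]\neq0$. So Lemma \ref{lem:euler} shows that the homology of $E$ lies in a single degree $i$.

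Let $Q$ be the quotient of $H_i(X')$ by its $\Lambda$-torsion. Then $X'$ is an iterated extension of $Q[i]$ and finitely many shifts of finite modules $U$. In particular, $[Q]=5\chi(S)$. For each of these $U$, the complex $T^\vee\dt_BU$ has finite homology. By Lemma \ref{lem:vanishing}, $E_n\dt_BU=0$ for large $n$. Therefore
\[E_n\dt_BQ[i]\simeq E_n\dt_BX'\simeq V_n\dt_AY'.\]
The homology of the last complex is $H_*(S;V_n\otimes V_5)$. For $n>5$, it lies in degree one and has dimension $5n|\chi(S)|$. Since $Q$ has no nonzero finite submodule, Lemma \ref{lem:euler} gives
\[5n|\chi(S)|\geq5|\chi(S)|\cdot\dim H_*(E_n).\qedhere\]
\end{proof}

\subsection{The Volume}

For a representation $V$ of $G$ of dimension $d$, let $\vol(V)\in\mathbb R$ be the Borel class of $\mathrm{PGL}_d(\C)$ evaluated on the fundamental class of $M$.

\begin{thm}[{\cite[Theorem 1]{bbi}}]\label{thm:bbi}
We have $|\vol(V)|\leq\frac{d^3-d}{6}\Vol(M)$, with equality for $V=V_d$.
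\end{thm}

The relation between hyperbolic volume and the Borel regulator is classical, see \cite{goncharov}. We use it in the following form.

\begin{lem}\label{lem:K3}
The group $K_3(\Z G)$ modulo torsion is infinite cyclic. There are a generator $\omega_M$ and a homomorphism $r\colon K_3(\C)\to\mathbb R$, independent of $M$, such that
\[r(V_*\omega_M)=\vol(V)\]
for all $V$. Here $V_*$ is induced by the functor $V\otimes_{\Z G}-$.
\end{lem}

\begin{proof}
The groups $K_1(\Z)$, $K_2(\Z)$ and $K_3(\Z)$ are finite. So by (F1), the edge map $K_3(\Z G)\to H_3(M;\Z)$ has finite kernel. A framing of $M$ lifts the fundamental class to the stable homotopy group $\pi_3^s(M_+)$. Its image $\omega_M\in K_3(\Z G)$ is therefore a generator modulo torsion.

The Borel classes are stable \cite[Theorem 2]{bbi} and additive under direct sums. They define a primitive real class on $B\mathrm{GL}(\C)^+$, which comes from a class on the spectrum $\mathbf K(\C)$. Let $r$ be its evaluation on $\pi_3$. The composite
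\[\Sigma^\infty M_+\to\mathbf K(\Z G)\xrightarrow{V_*}\mathbf K(\C)\]
is adjoint to the classifying map of $V$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyperbolic}]
Let $T$ be the complexification of the given equivalence over $\Z$. Algebraic $K$-theory is Morita invariant \cite{keller}, so the equivalence sends $\omega_N$ to $\pm\omega_M$ modulo torsion. Its composite with $V_n\otimes_{\Z G}-$ is $E_n\dt_{\Z H}-$. By additivity in $K$-theory and Lemma \ref{lem:K3},
\[\vol(V_n)=\pm\sum_i(-1)^i\vol\big(H_i(E_n)\big).\]
Take $n$ large and odd, and put $d_i=\dim H_i(E_n)$. By Proposition \ref{prp:dimension}, $\sum_id_i\leq n$. Theorem \ref{thm:bbi}, applied to $M$ and to $N$, gives
\[\frac{n^3-n}{6}\Vol(M)\leq\sum_i\frac{d_i^3-d_i}{6}\Vol(N)\leq\frac{n^3-n}{6}\Vol(N).\]
Exchanging $M$ and $N$ gives the opposite inequality.
\end{proof}

\section{Proof of Corollary \ref{cor:finite}}\label{sec:finite}

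\begin{proof}[Proof of Corollary \ref{cor:finite}]
If $M$ is toroidal, apply Theorem \ref{thm:toroidal}. If $M$ is hyperbolic, apply Theorem \ref{thm:hyperbolic}: by the J{\o}rgensen--Thurston theorem \cite{thurston}, only finitely many closed hyperbolic 3-manifolds have a given volume.

Otherwise $M$ is Seifert fibred over a sphere with three cone points, of orders $p_1,p_2,p_3$, and $M$ is not flat. By Lemma \ref{lem:type} and Theorem \ref{thm:toroidal}, $N$ is of the same kind. Both have simplicial volume zero. It remains to bound the cone orders and the Euler number of $N$.

Let $z\in G$ be the regular fibre. The centre of $A$ is $\C[z^{\pm1}]$, so the category determines $z$ up to scaling and inversion. The action of the centre on Hochschild homology and Connes' operator $\mathsf B\colon HH_0\to HH_1$ are Morita invariant \cite{keller}. Put $\mathsf C=z^{-1}\mathsf Bz-\mathsf B$. The operators $\mathsf B$ and $\mathsf C$ send the conjugacy class of $g$ to the classes of $g$ and $z$ in $H_1(Z(g);\C)$ respectively. In particular, $\mathsf C$ is invariant up to sign.

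Consider the set of $\lambda\in\mathbb Q\setminus\Z$ such that $\mathsf Bx=\lambda\mathsf Cx\neq0$ for some $x\in HH_0$. We can compute it one conjugacy class at a time. Central elements $g$ give only integers. If $g$ has infinite order in the orbifold group, then $Z(g)\cong\Z^2$, and $g$ and $z$ are independent in it. Every remaining $g$ is conjugate to a power of an exceptional fibre $x_i$, where $x_i^{p_i}=z$, and this power has centraliser $\langle x_i\rangle$. So our set is
\[\bigcup_i\tfrac1{p_i}\Z\setminus\Z,\]
and the category determines $\max_ip_i$.

By (F1), $K_1(\Z G)=\{\pm1\}\times H_1(M;\Z)$. So the category determines the order of $H_1(M;\Z)$. This order is $p_1p_2p_3|e|$ if the Euler number $e$ is nonzero, and is infinite otherwise. Only finitely many sets of Seifert invariants are compatible with these data.
\end{proof}

\end{document}
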